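\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{dsc}[thm]{Discussion}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}

\title[Order properties of Banach spaces and groups]{Order properties of Banach spaces and groups -- short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shelah and Usvyatsov that the class of
real or complex Banach spaces does not have the strict order property in any
compact logic. An explicit direct sum of cyclic shifts replaces their analysis of
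iterated free amalgams. We also get $SOP_n$ for all $n$ from one formula in two
variables, and include short proofs that groups have $SOP_3$ but not $SOP_4$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper concerns the two classes studied by Shelah and Usvyatsov in
\cite{ShUs}: Banach spaces with linear isometric embeddings, and groups with
injective homomorphisms. As in \cite{ShUs}, formulae are evaluated in the
``monster'' model (universal domain) of the class. It is \emph{universal}, meaning
that every small member of the class embeds into it, and \emph{homogeneous},
meaning that every isomorphism between small substructures extends to an
automorphism. The properties we consider come from \cite{Sh500}.

\begin{dfn}
Let $q(\bar x,\bar y)$ be a formula or a type with an infinite indiscernible
chain, that is, an indiscernible sequence $\langle \bar a_i:i<\omega\rangle$ of
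distinct tuples with $q(\bar a_i,\bar a_j)$ for $i<j$. Then $q$ exemplifies
\begin{enumerate}
\item the \emph{strict order property} ($SOP$), if it defines a partial order;
\item $SOP_n$, if the directed graph it defines has no cycle of length $n$;
\item $SOP_{\le n}$, if this graph has no cycle of length at most $n$.
\end{enumerate}
A cycle may repeat vertices.
\end{dfn}

For Banach spaces the language has to be specified. Positive results are stated
for quantifier free \emph{positive strongly bounded} formulae. These are built by
conjunction and disjunction from conditions saying that the norm of a linear term
lies in a given compact set. The negative result allows any language of the
following kind.

\begin{dfn}
A logic $\CL$ for Banach spaces is \emph{compact} if it contains the formulae just
described, its formulae are invariant under automorphisms, and every small set of
$\CL$-formulae which bounds the norm of each variable and is finitely satisfiable
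in the monster is realized there.
\end{dfn}

The main example is Henson's logic of positive bounded formulae, for which the
universal domain is saturated. This is the framework of \cite[\S1]{ShUs}; see
\cite{HI} for Henson's compactness theorem. We use nothing else about the logic.

The main theorem of \cite{ShUs} (Theorems 2.7 and 2.8; all numbers refer to the
arXiv version) says that no type in a compact logic exemplifies $SOP$ for Banach
spaces. The proof there, which is the only earlier one we know, glues copies of
the span of $\bar a_0\bar a_1$ into longer and longer paths by free amalgamation.
It then shows that the type of the two ends tends to a symmetric type. The norm of
such an amalgam is an infimum over decompositions. Controlling it takes a
reduction to linearly independent tuples, three families of norms, a monotonicity
argument, and a comparison of paths of lengths $j$ and $j^2$. This suggests:

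\begin{qst}
Can one write down paths for which the type of the two ends is simply computed?
\end{qst}

We do this in Theorem \ref{nsop}. The path is formed from the cyclic shifts of
$(\bar a_0,\dots,\bar a_{m-1})$ in a finite direct sum. The types of all its pairs
are given by one exact formula, and the only estimate is a single use of the
triangle inequality. The proof also covers preorders and infinite tuples.

Two ingredients are due to Shelah and Usvyatsov. One is the plan of reaching a
symmetric type as a limit along paths. The other is inequality \eqref{three}
below, which occurs, with the resulting factor $1+2/m$, inside their Main Claim;
we reprove it in one line. A similar three-step inequality is used by Conant and
Terry \cite{CT} for the Urysohn sphere. There every indiscernible sequence of
finite tuples gives rise to a finite cycle, which is false for Banach spaces.
Averaging over cyclic shifts is the device familiar from Condorcet's voting
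paradox.

We also prove the other classification results of \cite{ShUs}. The proof of
Theorem \ref{nsop} does not depend on them. For $SOP_n$ we use the summing basis
of $c_0$, the classical witness to the instability of that space, and a
telescoping sum as in \cite{ShUs}. For groups we replace the $SOP_3$ formula of
\cite{ShUs}, which turns out to have no infinite chain. The argument against
$SOP_4$ is theirs, in condensed form.

We end this section by recording how compactness will be used.

\begin{ntn}
Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $\CB$ be the monster Banach
space over $\mathbb F$. For a tuple $\bar a$ of vectors and a finitely supported
tuple $u$ of scalars, write $u\bar a=\sum_\ell u_\ell a_\ell$. The
\emph{seminorm of a pair} of tuples in a normed space is the function
\[
   N[\bar a,\bar b](u,v)=\|u\bar a+v\bar b\|.
\]
Inequalities, maxima and limits of such functions are taken pointwise.
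\end{ntn}

\begin{fct}\label{closed}
Let $q(\bar x,\bar y)$ be a type in a compact logic. For tuples from $\CB$:
\begin{enumerate}
\item whether $q(\bar c,\bar d)$ holds depends only on $N[\bar c,\bar d]$;
\item if $q(\bar c_m,\bar d_m)$ holds for all $m$ and
$N[\bar c_m,\bar d_m]\to N[\bar c,\bar d]$, then $q(\bar c,\bar d)$ holds.
\end{enumerate}
\end{fct}

\begin{proof}
(1) Two pairs with the same seminorm correspond under a linear isometry of their
closed spans, and this extends to an automorphism of $\CB$.

(2) The norm of each coordinate of $\bar c_m\bar d_m$ converges, so it is bounded
in $m$. Add to $q$ these bounds and all the conditions
\[
   \bigl|\,\|u\bar x+v\bar y\|-N[\bar c,\bar d](u,v)\bigr|\le\varepsilon
   \qquad(\varepsilon>0).
\]
Any finite part of this set holds of $(\bar c_m,\bar d_m)$ for large $m$. Hence
some pair satisfies $q$ and has seminorm $N[\bar c,\bar d]$, and (1) applies.
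\end{proof}

If compactness is phrased as preservation under ultraproducts, the pair needed in
(2) is the class of $\langle(\bar c_m,\bar d_m):m<\omega\rangle$ modulo a
nonprincipal ultrafilter.

\section{Banach spaces}

By universality, every space constructed below is regarded as a subspace of $\CB$.

\begin{thm}\label{sopn}
The quantifier free positive strongly bounded formula
\[
   \varphi(x,y):\qquad
   \|2x-y\|\le1\ \wedge\ \|y-x\|\le1\ \wedge\ \|2y-x\|=2
\]
has an infinite indiscernible chain in $\CB$ and no cycles. So it exemplifies
$SOP_{\le n}$ for every $n\ge3$.
\end{thm}

\begin{proof}
Let $s_i=e_0+\dots+e_i\in c_0$. For $i_1<\dots<i_r$ the norm of
$\sum_\ell\lambda_\ell s_{i_\ell}$ is $\max_k|\sum_{\ell\ge k}\lambda_\ell|$.
Hence the sequence is indiscernible, and $\varphi(s_i,s_j)$ holds for $i<j$.

Clearly $\varphi(c,c)$ never holds. Suppose that $k\ge1$, that
$\varphi(c_i,c_{i+1})$ holds for $i<k$, and that $\varphi(c_k,c_0)$ holds. Put
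$t=2^k\ge2$. The first $k$ edges give
\[
   \|tc_0-c_k\|=\Bigl\|\sum_{i<k}2^{k-1-i}(2c_i-c_{i+1})\Bigr\|\le t-1,
\]
while the last edge gives
\[
   \|tc_0-c_k\|=\|(t-1)(2c_0-c_k)-(t-2)(c_0-c_k)\|\ge2(t-1)-(t-2)=t.
\]
This is a contradiction.
\end{proof}

\begin{rmk}
Theorem 2.2 of \cite{ShUs} asks for formulae $\varphi_n$ on pairs, exemplifying
$SOP_{\le n}$, with $\varphi_{n+2}\vdash\varphi_n$. We may take all of them to be
$\varphi(x_1,y_1)\wedge\varphi(x_2,y_2)$, with the chain
$\langle(s_i,s_i):i<\omega\rangle$. The application to universal Banach spaces in
\cite[Corollary 2.3]{ShUs} is deduced from $SOP_4$ by quoting \cite{Sh500}, and we
have nothing to add to that step.
\end{rmk}

\begin{dsc}
By Theorem \ref{sopn}, we cannot hope to refute $SOP$ by closing the type of
$\bar a_0\bar a_1$ into a cycle. We can come close, though. If the list
$(\bar a_0,\dots,\bar a_{m-1})$ is shifted cyclically by one step, every index but
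one goes up. After $m-1$ steps, every index but one has gone down. In an averaged
$\ell_1$-sum the exceptional index has little weight. Transitivity requires each
step to have exactly the right type, so we shrink the average slightly and take
its maximum with one more coordinate, which carries the original sequence.
\end{dsc}

\begin{thm}\label{nsop}
Let $q(\bar x,\bar y)$ be a type in a compact logic which defines a transitive
relation on $\CB$. If $\langle\bar a_i:i<\omega\rangle$ is indiscernible and
$q(\bar a_0,\bar a_1)$ holds, then $q(\bar a_1,\bar a_0)$ holds.
\end{thm}

\begin{proof}
Let $B$ be the closed span of the sequence, and put $N=N[\bar a_0,\bar a_1]$ and
$N^*=N[\bar a_1,\bar a_0]$. By indiscernibility, $N[\bar a_i,\bar a_j]$ is $N$ for
$i<j$ and $N^*$ for $i>j$. The identity
\[
  u\bar a_2+v\bar a_1
  =(u\bar a_2+v\bar a_3)-(u\bar a_0+v\bar a_3)+(u\bar a_0+v\bar a_1)
\]
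therefore gives
\begin{equation}\label{three}
   N^*\le3N.
\end{equation}

Fix $m\ge2$, and give $B^{m+1}$ the norm
\[
   \|(x;y_0,\dots,y_{m-1})\|
   =\max\Bigl\{\|x\|,\ \frac1{m+2}\sum_{k<m}\|y_k\|\Bigr\}.
\]
For $i<m$ define a tuple in this space, entry by entry, by
\[
   \bar b_i=(\bar a_i;\ \bar a_i,\bar a_{i+1},\dots,\bar a_{m-1},
                        \bar a_0,\dots,\bar a_{i-1}).
\]
Let $i<i+d<m$. In passing from $\bar b_i$ to $\bar b_{i+d}$, each index $r$ after
the semicolon becomes $r+d$ modulo $m$. So $m-d$ of these indices go up and $d$ go
down, whence
\begin{equation}\label{exact}
   N[\bar b_i,\bar b_{i+d}]=\max\Bigl\{N,\ \frac{(m-d)N+dN^*}{m+2}\Bigr\}.
\end{equation}
For $d=1$ this equals $N$, by \eqref{three}. Thus $q(\bar b_i,\bar b_{i+1})$ holds
for all $i<m-1$ by Fact \ref{closed}(1), and transitivity gives
$q(\bar b_0,\bar b_{m-1})$. For $d=m-1$ the right side of \eqref{exact} tends to
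$\max\{N,N^*\}$ as $m\to\infty$. By Fact \ref{closed}(2),
\begin{equation}\label{sym}
   \text{every pair with seminorm $\max\{N,N^*\}$ satisfies $q$.}
\end{equation}

Finally, in $B^2$ with the maximum norm, let
\[
   \bar c_0=(\bar a_0,\bar a_1),\qquad
   \bar c_1=(\bar a_1,\bar a_2),\qquad
   \bar c_2=(\bar a_2,\bar a_0).
\]
Then $N[\bar c_1,\bar c_2]=N[\bar c_2,\bar c_0]=\max\{N,N^*\}$, so
$q(\bar c_1,\bar c_0)$ holds by \eqref{sym} and transitivity. Since
$N[\bar c_1,\bar c_0]=N^*$, we conclude that $q(\bar a_1,\bar a_0)$ holds.
\end{proof}

The main theorem of \cite{ShUs} follows at once.

\begin{cor}
The class of Banach spaces over $\mathbb F$ does not have the strict order
property in any compact logic, whether exemplified by a formula or by a type. In
particular, no positive bounded type exemplifies it in $\CB$.
\end{cor}

\begin{proof}
By Theorem \ref{nsop}, a partial order with an infinite indiscernible chain would
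hold in both directions between two distinct tuples.
\end{proof}

\begin{rmk}
The tuples in Theorem \ref{nsop} may have any small length, and their entries may
be linearly dependent. The theorem also holds when $q$ has a small tuple $\bar e$
of parameters over which the sequence is indiscernible. To see this, append
$\bar e$ to each $\bar a_i$, and use the type in $(\bar x\bar z,\bar y\bar z')$
saying that $\bar z=\bar z'$, that $\|u\bar z\|=\|u\bar e\|$ for all $u$, and that
$q(\bar x,\bar y;\bar z)$. This type is transitive by homogeneity.
\end{rmk}

\section{Groups}

Let $\CG$ be the monster group. The next statement is
\cite[Proposition 3.1]{ShUs}. Our formula uses only that a centralizer is a
subgroup. Related configurations appear in \cite{Sh1029} for groups, and in
\cite{DMRS} for nilpotent Lie algebras.

\begin{prp}
$\CG$ has $SOP_3$, exemplified by a quantifier free formula.
\end{prp}

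\begin{proof}
For $\bar x=(u,v,w,z)$ and $\bar x'=(u',v',w',z')$, let $\psi(\bar x,\bar x')$ be
\[
   [u,z']=1\ \wedge\ zv'z^{-1}=w'\ \wedge\ [u',v]=1\ \wedge\ [u',w]\ne1.
\]
Suppose $\bar x_0,\bar x_1,\bar x_2$ is a cycle. Its three edges say, in turn,
that $u_0$ commutes with $z_1$, that $w_2=z_1v_2z_1^{-1}$, and that $u_0$ commutes
with $v_2$ but not with $w_2$. This is impossible.

For a chain, work in the group of all functions from $\mathbb Q$ to the symmetric
group $S_3$. For $i\in\mathbb Q$, let $u_i$ take the value $(12)$ below $i$, let
$v_i$ and $w_i$ take the values $(12)$ and $(13)$ respectively at $i$, and let
$z_i$ take the value $(23)$ above $i$. All other values are $1$. For $i<j$, the
supports of $u_i$ and $z_j$ are disjoint, $z_iv_jz_i^{-1}=w_j$, and $u_j$ commutes
with $v_i$ but not with $w_i$. So the tuples $(u_i,v_i,w_i,z_i)$ form a chain. It
is indiscernible because order automorphisms of $\mathbb Q$ induce automorphisms
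of the group.
\end{proof}

\begin{rmk}
The formula used in the arXiv version of \cite{ShUs} is
$xyx^{-1}=y^2\wedge x\ne y$. Suppose $a,b,c$ is a chain for it. Conjugating
$bcb^{-1}=c^2$ by $a$ gives $b^2c^2b^{-2}=c^4$, whereas the left side equals $c^8$.
So $c^4=1$, and then $c=1$ because $c$ is conjugate to $c^4$. The last two terms
of a chain of length four would thus both be $1$. This is why we changed the
formula.
\end{rmk}

As with Banach spaces, the structure result comes from a path whose ends have a
symmetric type. Here two edges are enough.

\begin{thm}[{\cite[Theorem 3.2]{ShUs}}]
$\CG$ does not have $SOP_4$, and hence does not have the strict order property.
\end{thm}

\begin{proof}
Let $q$ be any relation invariant under automorphisms, with an indiscernible chain
$\langle\bar a_i:i<\omega\rangle$, and let $H_i$ be the group generated by
$\bar a_i$. If two words satisfy $w(\bar a_i)=w'(\bar a_j)$ for some $i<j$, they
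do so for all $i<j$, and then $w(\bar a_i)$ does not depend on $i$. So all the
intersections $H_i\cap H_j$ with $i\neq j$ equal one group $C$, and the
isomorphism $H_0\to H_2$ sending $\bar a_0$ to $\bar a_2$ fixes $C$ pointwise.

Embed $\langle H_0,H_1\rangle*_{H_1}\langle H_1,H_2\rangle$ into $\CG$, and let
$\bar b_0,\bar b_1,\bar b_2$ be the images of $\bar a_0,\bar a_1,\bar a_2$. The
normal form theorem \cite[Chapter IV, \S2]{LS} says that the two factors embed in
the amalgam, and that a nonempty product of elements outside $H_1$, taken
alternately from the two factors, is not $1$. By the first assertion and
homogeneity, $q(\bar b_0,\bar b_1)$ and $q(\bar b_1,\bar b_2)$ hold. By the second,
and since $H_0\cap H_1=H_2\cap H_1=C$, the tuples $\bar b_0,\bar b_2$ generate a
natural copy of $H_0*_CH_2$. This group has an automorphism exchanging $\bar b_0$
and $\bar b_2$. Extend it to an automorphism $\sigma$ of $\CG$. Then
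$\bar b_0,\bar b_1,\bar b_2,\sigma(\bar b_1)$ is a $q$-cycle of length four.

The strict part of a partial order has no cycles, so $SOP$ fails as well.
\end{proof}

\end{document}
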